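\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\coh}{\mathbf e}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal Gevrey indices for the Boltzmann equation]{Optimal Gevrey indices in space and velocity for the Boltzmann equation without cut-off}
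\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the anisotropic Gevrey classes into which the spatially inhomogeneous non-cutoff Boltzmann equation regularizes small perturbations of a Maxwellian, for all $0\le\gamma\le1$ and $0<s<1$. The optimal index in space is $\max\{1,1/(2s)\}$. The optimal index in velocity is the same, except for Maxwellian molecules with $s>1/2$. In that case solutions become ultra-analytic in velocity, and the optimal index is $2/(1+2s)$. In particular the index $1/(2s)$ of the fractional Kolmogorov equation is attained, in either variable, if and only if $s\le1/2$. Optimality is proved for the nonlinear equation and for generic small data.
\end{abstract}

\maketitle

\section{Introduction and main result}

We study the Cauchy problem
\[
\partial_tF+v\cdot\partial_xF=Q(F,F),\qquad F|_{t=0}=F_0,\qquad x,v\in\R^3,
\]
with the collision operator
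\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\big(G(v_*')F(v')-G(v_*)F(v)\big)\,d\sigma\,dv_*,
\]
where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Throughout the paper $B$ is supported in $0<\theta\le\pi/2$, where it satisfies
\begin{equation}\label{kern}
B=|v-v_*|^\gamma b(\cos\theta),\quad \sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0\le\gamma\le1,\quad 0<s<1.
\end{equation}
Here $\approx$ means that the ratio lies between two positive constants. One speaks of Maxwellian molecules if $\gamma=0$ and of hard potentials if $\gamma>0$.

The angular singularity makes $Q$ a diffusion of order $2s$ in velocity \cite{ADVW}, and transport passes the resulting regularity on to $x$ \cite{AMUXY10,AHL}. The simplest model is the fractional Kolmogorov operator $\partial_t+v\cdot\partial_x+(-\Delta_v)^s$, which regularizes with Gevrey index $1/(2s)$ in both variables \cite{MX}. The same index occurs for the homogeneous Boltzmann equation with Maxwellian molecules \cite{BHRV,GLX}.

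For the inhomogeneous equation near equilibrium, Chen-Hu-Li-Zhan \cite{CHLZ} obtained the index $(1+2s)/(2s)$, after the work of Lerner-Morimoto-Pravda-Starov-Xu \cite{LMPX} on the Kac equation; see also \cite{LL,DLL}. They asked whether $1/(2s)$ can be reached, in both variables or at least in velocity. On the torus, Chen-Li-Xu \cite{CLX} lowered the index to $\max\{1,1/(2s)\}$, and Li-Liu-Wang \cite{LLW} obtained it with the short-time rates of the Kolmogorov model. Soft potentials are treated in \cite{HJL}. In these papers optimality is argued on model equations. For $s>1/2$, it is expected in \cite{CLX} that analyticity is the best possible when $\gamma>0$, and ultra-analytic smoothing is left open when $\gamma=0$. We answer these questions in the whole range \eqref{kern}.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$. With
\[
\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h),\qquad Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu),
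\]
the equation becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\partial_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
The operator $L$ is symmetric and nonnegative in $L^2_v$. Let $X$ be the completion of the Schwartz space $\mathcal S=\mathcal S(\R^3_v)$ for the norm $\normm u^2=(Lu,u)+\norm u^2_{L^2_v}$, which is equivalent to the triple norm of \cite{AMUXY12}. By a solution on $[0,T]$ we mean a distributional solution in
\[
\cE_T=L^\infty(0,T;H^2_xL^2_v)\cap L^2(0,T;H^2_xX).
\]

\begin{definition}
For $r_1,r_2>0$, the space $G^{r_1,r_2}$ consists of the smooth functions $u(x,v)$ such that, for some $C$ and all $\alpha,\beta$,
\[
\norm{\partial_x^\alpha\partial_v^\beta u}_{L^2(\R^6)}\le C^{|\alpha|+|\beta|+1}(|\alpha|!)^{r_1}(|\beta|!)^{r_2}.
\]
An index smaller than $1$ is called ultra-analytic.
\end{definition}

The critical indices are
\[
\tau_x=\max\Big\{1,\frac1{2s}\Big\},\qquad
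\tau_v=\begin{cases}
1/(2s)&\text{if }s\le1/2,\\
1&\text{if }s>1/2\text{ and }\gamma>0,\\
2/(1+2s)&\text{if }s>1/2\text{ and }\gamma=0.
\end{cases}
\]

\begin{theorem}[Smoothing]\label{thm1}
Assume \eqref{kern}. There are $\eps_0,C>0$, depending only on $B$, with the following property. Let $T>0$ and let $f$ be a solution of \eqref{eq} on $[0,T]$ with $\sup_t\norm{f(t)}_{H^2_xL^2_v}\le\eps_0$. Then $f(t)\in G^{\tau_x,\tau_v}$ for $0<t\le T$. More precisely, for all $\alpha,\beta,\beta'$, with $n=|\beta|+|\beta'|$ and $\phi(t)=\min\{t,1\}$,
\begin{equation}\label{main}
\phi(t)^{\frac{1+2s}{2s}|\alpha|+\frac n{2s}}\norm{v^{\beta'}\partial_x^\alpha\partial_v^\beta f(t)}_{L^2(\R^6)}\le C^{|\alpha|+n+1}(|\alpha|!)^{\tau_x}(n!)^{\tau_v}.
\end{equation}
\end{theorem}

For an integer $N\ge4$ let $\mathcal X_N$ be the Banach space of real $C^N$ functions on $\R^6$ with finite norm $\max_{|\alpha|\le N}\sup\comi{(x,v)}^N|\partial_{x,v}^\alpha f_0|$.

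\begin{theorem}[Optimality]\label{thm2}
Assume \eqref{kern}, and let $T>0$, $N\ge4$. If $\eps>0$ is small enough, every $f_0$ in the ball $\norm{f_0}_{\mathcal X_N}<\eps$ gives a solution as in Theorem \ref{thm1}. For all $f_0$ in a residual subset of this ball,
\[
f(T)\in G^{r_1,r_2}\quad\Longleftrightarrow\quad r_1\ge\tau_x\ \text{ and }\ r_2\ge\tau_v.
\]
\end{theorem}

\begin{remark}
The solutions considered in \cite{CHLZ} satisfy the hypothesis of Theorem \ref{thm1} for every $T$. When $\tau_v=\tau_x$, that theorem is a whole-space version, with velocity weights, of \cite{CLX,LLW}. Its new case is $\tau_v=2/(1+2s)<1$.

The positive functions have nonempty interior in $\mathcal X_N$, so Theorem \ref{thm2} provides data with $F_0>0$. For large $N$ the data are small in the spaces of the global existence theorem of \cite{AMUXY11}.
\end{remark}

\begin{remark}
Here is a heuristic reason for the index $2/(1+2s)$. If the solution is analytic in $x$ and no better, its component at spatial frequency $k$ has size $e^{-Ck}$. Transport carries this component to velocity frequency $y$ in time $y/k$, during which collisions damp it by $\exp(-y^{1+2s}/k)$. The product is largest when $k\approx y^{(1+2s)/2}$.
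\end{remark}

Theorem \ref{thm1} is proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} reduces Theorem \ref{thm2} to lower bounds for the linearized semigroup. For $s>1/2$ these are established in Sections \ref{sec6} and \ref{sec7}.

\medskip
\noindent{\bf Notations.} We write $\comi\cdot=(1+|\cdot|^2)^{1/2}$, $\kappa=(1+2s)/(2s)$, and $\xi$ for the dual variable of $x$. The norm $\norm\cdot$ is that of $L^2_v$, or the corresponding operator norm, unless stated otherwise. We set
\[
A_l=\partial_{v_l}-\frac{v_l}2,\qquad \cN=\sum_{l=1}^3A_lA_l^*=-\Delta_v+\frac{|v|^2}4-\frac32,\qquad \Pi_y=\mathbf 1_{\{|D_v|\ge y\}}.
\]
The spectrum of $\cN$ is $\{0,1,2,\dots\}$. The Bargmann transform $u\mapsto\psi_u$ is recalled in Appendix \ref{app}. Finally $\nu$ is the image of $b\,d\sigma$ under $a=\sin^2(\theta/2)$, so that $d\nu\approx a^{-1-s}da$ on $(0,1/2]$.

\section{The Cauchy problem near equilibrium}\label{sec2}

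\subsection{Some facts on the collision operator}
We use two known estimates. The first is
\begin{equation}\label{coer}
c\big(\norm{\comi{D_v}^su}+\norm{\comi v^su}+\norm{\comi v^{\gamma/2}(-\Delta_{\mathbb S^2})^{s/2}u}\big)\le\normm u\le C\norm{\comi v^2u}_{H^s};
\end{equation}
see \cite[Propositions 2.1 and 2.2]{AMUXY12} and \cite[Theorem 1.2]{AHL}, and \cite[Theorem 1.2]{He} for the spherical term. In particular
\begin{equation}\label{coer2}
c\norm{(\cN+1)^{s/2}u}\le\normm u\le C\norm{(\cN+1)^2u},
\end{equation}
and $X$ is compactly embedded in $L^2_v$. The second is the trilinear bound \cite[Theorem 1.2]{AMUXY13}, \cite[Theorem 2.1]{GS}:
\begin{equation}\label{tri}
|(\Gamma(g,h),u)|\le C\norm g\,\normm h\,\normm u.
\end{equation}
Since $H^2(\R^3_x)$ is an algebra, \eqref{tri} also holds with the norms of $H^2_xL^2_v$ and $H^2_xX$.

The operator $Q$ commutes with translations in $v$, and $A_l=\mu^{-1/2}\partial_{v_l}\mu^{1/2}$. Hence
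\begin{equation}\label{leib}
A_l\Gamma(g,h)=\Gamma(A_lg,h)+\Gamma(g,A_lh).
\end{equation}
Thus $[L,A_l]$ is bounded from $X$ to its dual $X'$. By taking adjoints, so is $[L,v_l]$, because $v_l=-A_l-A_l^*$.

\subsection{The linear and nonlinear flows}
\begin{lemma}\label{semi}
Let $\re\zeta>0$ and $\xi\in\R^3$. The closure of $-(\zeta L+iv\cdot\xi)$, defined on $\mathcal S$, generates a contraction semigroup on $L^2_v$. It preserves $\mathcal S$, with bounds that are polynomial in $\xi$ and locally uniform in $t$ and $\zeta$.
\end{lemma}

\begin{proof}
Let $V^r$ be the space with norm $\norm{(\cN+1)^{r/2}u}$. Then $\norm u_{V^{r+j}}\approx\sum_{|\beta|\le j}\norm{A^\beta u}_{V^r}$. By \eqref{coer2}--\eqref{leib}, $\Gamma$ maps $V^{j+4}\times V^{j+4}$ into $V^{j-4}$ for all integers $j\ge0$. So $\zeta L+iv\cdot\xi$ is a lower order perturbation of $\eps\cN^5$, and the equation
\[
\partial_tu+(\eps\cN^5+\zeta L+iv\cdot\xi)u=0
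\]
is solvable in $\mathcal S$ for $\eps>0$. We have $(A^\beta\cN^5u,A^\beta u)\ge0$, since $A^{*\beta}A^\beta$ commutes with $\cN$. Therefore
\[
\frac12\frac d{dt}\norm{A^\beta u}^2+\re\zeta\,(LA^\beta u,A^\beta u)\le C_\beta(|\zeta|+|\xi|)\sum_{|\beta'|<|\beta|}\normm{A^{\beta'}u}\,\normm{A^\beta u}.
\]
Induction on $|\beta|$ gives bounds independent of $\eps$, and we let $\eps\to0$. The case $\beta=0$ gives uniqueness and contractivity. The invariant dense subspace $\mathcal S$ is a core.
\end{proof}

Write $S_\xi(t)=e^{-t(L+iv\cdot\xi)}$, so that $S_\xi(t)^*=S_{-\xi}(t)$, and let $S(t)$ be the Fourier multiplier in $x$ with this symbol. Both $S(t)$ and $\Gamma$ preserve
\[
\mathcal D=\{u:\ \partial_x^\alpha\cN^ju\in L^2(\R^6)\text{ for all }\alpha,j\}.
\]
The equation $(\partial_t+v\cdot\partial_x+L)u=h$ has exactly one solution in $\cE_T$ with given initial value, and
\begin{equation}\label{energy}
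\norm u_{\cE_T}\le C_T\big(\norm{u(0)}_{H^2_xL^2_v}+\norm h_{L^2(0,T;H^2_xX')}\big).
\end{equation}
Indeed, existence and continuity in time follow from the energy estimate and the density of $\mathcal D$. Uniqueness follows by testing against $S(t_0-t)^*\varphi$ with $\varphi\in\mathcal D$.

By \eqref{tri} and \eqref{energy}, the Picard iteration for \eqref{eq} converges in $\cE_T$, uniformly for $f_0$ in a small complex ball of $H^2_xL^2_v$. The limit $f$ is a holomorphic function of $f_0$, with derivative $S(\cdot)$ at $0$ and with $\norm f_{\cE_T}\le C_T\norm{f_0}_{H^2_xL^2_v}$. Any solution $\tilde f$ with the same datum that is small in $L^\infty_tH^2_xL^2_v$ equals $f$. To see this, apply \eqref{energy} to $\tilde f-f$, whose source is $\Gamma(\tilde f,\tilde f-f)+\Gamma(\tilde f-f,f)$.

For $t>1$ we can restart the equation at time $t-1$. It is therefore enough to prove \eqref{main} for the Picard solution on $[0,1]$.

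\section{Gevrey regularity in spatial variable}\label{sec3}

In this section and the next, $\norm\cdot$ and $\normm\cdot$ are the norms of $H^2_xL^2_v$ and $H^2_xX$. We take the Fourier transform in $x$ and the Bargmann transform in $v$. Then $\norm\cdot$ is a weighted $L^2$ norm in $(\xi,z)\in\R^3\times\mathbb C^3$, and inside it we may multiply by any function of $(t,\xi,z)$. Set
\[
Z=t^\kappa|\xi|+t^{1/(2s)}|z|.
\]

\begin{proposition}\label{prop3}
If $\norm{f_0}$ is small enough, then for all $j\ge1$,
\[
\sup_{0<t\le1}\norm{Z^jf}+\Big(\int_0^1\big(\norm{|z|^sZ^jf}^2+t^{-1}\norm{Z^jf}^2\big)dt\Big)^{1/2}\le C^{j}(j!)^{\tau_x}\norm{f_0}.
\]
\end{proposition}

\begin{proof}
We adapt the vector field method of \cite{CLX,LLW}, with $A_l$ in place of $\partial_{v_l}$.

\step{Step 1 (The vector fields).} Let $Y$ run over the six operators
\[
Y=t^\kappa\partial_{x_l}+p\,t^{1/(2s)}A_l,\qquad l=1,2,3,\quad p\in\{\kappa+1,\kappa+2\}.
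\]
They obey the Leibniz rule \eqref{leib}, and
\begin{equation}\label{comm}
[\partial_t+v\cdot\partial_x,Y^j]=\frac jt\Big(-(p-\kappa)Y+p(p-1)t^{1/(2s)}A_l\Big)Y^{j-1}.
\end{equation}
Each $Y$ acts as multiplication by $i(t^\kappa\xi_l+pt^{1/(2s)}z_l)$. Let $Z_*=\max_Y|Y|$ and $y=t^{1/(2s)}|z|$. Then $y\le Z\approx Z_*$. For every $\eps>0$,
\begin{equation}\label{young}
jyZ_*\le\eps(j+y^{2s})Z_*^2+C_\eps j^{2\tau_x}y^{2s}.
\end{equation}
If $s\le1/2$, this follows from $y\le Cy^{2s}Z_*^{1-2s}$ and $jZ_*^{2-2s}\le\eps Z_*^2+C_\eps j^{1/s}$. If $s\ge1/2$, it follows from Cauchy's inequality and $y^2\le y^{2s}(j+y^{2s})$.

\step{Step 2 (The linear estimate).} Let $u,g,h\in C([0,1];\mathcal D)$ satisfy $(\partial_t+v\cdot\partial_x+L)u=\Gamma(g,h)$. The quantities
\[
[u]_j=\max_Y\Big(\norm{Y^ju}_{\cE_1}^2+j\int_0^1\norm{Y^ju}^2\frac{dt}t\Big)^{1/2}
\]
are finite. For $j\ge1$ we add the energy identities of the six functions $Y^ju$, which vanish at $t=0$.

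The first term in \eqref{comm} is dissipative, since $p-\kappa\ge1$. We have $y^{2s}/t=|z|^{2s}$, and $\norm{|z|^s\,\cdot}\le C\normm\cdot$ by \eqref{coer2} and \eqref{mom}. So the total dissipation controls the weight $t^{-1}(j+y^{2s})Z_*^{2j}$. The second term in \eqref{comm} produces the weight $Cjt^{-1}yZ_*^{2j-1}$. By \eqref{young} it is absorbed, up to $Cj^{2\tau_x}[u]_{j-1}^2$.

We expand $[L,Y^j]u$ and $Y^j\Gamma(g,h)$ by the Leibniz rule, and use \eqref{tri} together with the bound $C^i\sqrt{i!}$ for the $X$ norm of $A_l^i\sqrt\mu$. This gives
\[
[u]_j\le Cj^{\tau_x}[u]_{j-1}+\sum_{i=1}^j\binom jiC^i\sqrt{i!}\,[u]_{j-i}+C\sum_{i=0}^j\binom ji[g]_i[h]_{j-i}.
\]
Put $|u|_{\rho,J}=\sum_{j\le J}\rho^j(j!)^{-\tau_x}[u]_j$. As $\tau_x\ge1$, the first two terms contribute at most $C\rho|u|_{\rho,J}$ for small $\rho$. We fix such a $\rho$ and use \eqref{energy} for $j=0$. Then, uniformly in $J$,
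\[
|u|_{\rho,J}\le C\norm{u(0)}+C|g|_{\rho,J}|h|_{\rho,J}.
\]

\step{Step 3 (Iteration).} For small $f_0\in\mathcal D$, all Picard iterates lie in $C([0,1];\mathcal D)$ and satisfy $|\cdot|_{\rho,J}\le2C\norm{f_0}$. By lower semicontinuity this bound passes to $f$, and then to all small $f_0\in H^2_xL^2_v$. Since $Z^{2j}\le C^j\sum_Y|Y|^{2j}$, the proposition follows.
\end{proof}

Step 2 with $g=h=0$ applies equally at a fixed frequency $\xi$. It gives
\begin{equation}\label{linsm}
\sup_{\xi\in\R^3,\ t\ge1}\norm{\cN^jS_\xi(t)}_{L^2_v\to L^2_v}<\infty\qquad\text{for every }j.
\end{equation}

\section{Ultra-analytic regularization in velocity variable}\label{sec4}

For Maxwellian molecules, $\Gamma$ adds the degrees of Hermite functions, a structure used for the homogeneous equation in \cite{GLX}. Indeed $\cN$ acts on $\psi_u$ as the generator of dilations, so Bobylev's formula \eqref{bob} gives
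\begin{equation}\label{leibN}
\cN\Gamma(g,h)=\Gamma(\cN g,h)+\Gamma(g,\cN h),\qquad[\cN,L]=0.
\end{equation}

\begin{proposition}\label{prop4}
Let $\gamma=0$, $s>1/2$, $\tau=2/(1+2s)$ and $M=t^{1/s}\cN$. If $\norm{f_0}$ is small enough, then $\norm{M^jf}_{\cE_1}\le C^{j}(j!)^{2\tau}$ for all $j\ge1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop3}, $f$ is smooth with values in $\mathcal D$ for $t>0$, and $\norm{M^jf(t)}\to0$ along a sequence $t\to0$. By \eqref{leibN},
\begin{multline*}
\frac12\frac d{dt}\norm{M^jf}^2+\normm{M^jf}^2=\Big(1+\frac j{st}\Big)\norm{M^jf}^2-\re(v\cdot\partial_xf,M^{2j}f)\\
+\sum_{i=0}^j\binom ji\re\big(\Gamma(M^if,M^{j-i}f),M^jf\big).
\end{multline*}
Fix $\xi$, and let $h_n$ be the $L^2_v$ norm of the component of $f$ at frequency $\xi$ in $\ker(\cN-n)$. Multiplication by $v\cdot\xi$ couples only the degrees $n-1$ and $n$, with norm at most $|\xi|\sqrt n$. So the transport term at frequency $\xi$ is at most
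\[
t^{2j/s}|\xi|\sum_{n\ge1}\sqrt n\,\big(n^{2j}-(n-1)^{2j}\big)h_{n-1}h_n\le2jt^{2j/s}|\xi|\sum_{n\ge0}(n+1)^{2j-1/2}h_n^2.
\]
Put $y=t^{1/s}(n+1)$, $k=t^\kappa|\xi|$ and $y_*=Kj^\tau(j+k)^\tau$, where $K\ge2$. Then $y_*^{s+1/2}\ge K^sjk$, and $y_*^s\ge K^sj$ because $2s\tau\ge1$. In the two linear terms on the right, the coefficient of $h_n^2$ is therefore at most
\[
Cj(n+1)^s\big(y^{2j-s}+ky^{2j-s-1/2}\big)\le CK^{-s}(n+1)^s\max\{y,y_*\}^{2j}.
\]
If $y\ge y_*$, then $n+1\ge2j$, and so $y^{2j}\le4(t^{1/s}n)^{2j}$. For large fixed $K$, this part is absorbed by $\normm{M^jf}^2$, in view of \eqref{coer2}.

For the other part we use $y_*^j\le K^jj^{(2\tau-1)j}(j+k)^j$. Proposition \ref{prop3}, in which now $\tau_x=1$, and \eqref{mom} give
\[
\Big(\int_0^1\norm{(\cN+1)^{s/2}y_*^jf}^2dt\Big)^{1/2}\le C^jj^{2\tau j}.
\]
We integrate from times at which $\norm{M^jf}$ tends to $0$. The terms $i=0$ and $i=j$ are absorbed because $\norm f_{\cE_1}$ is small. Since $2\tau\ge1$, the numbers $m_j=(j!)^{-2\tau}\norm{M^jf}_{\cE_1}$ satisfy
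\[
m_j\le C^j+C\sum_{0<i<j}m_im_{j-i}.
\]
They are majorized by the Taylor coefficients of the solution of $m(\rho)=\frac{C\rho}{1-C\rho}+Cm(\rho)^2$ with $m(0)=0$. This solution is analytic near $0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<t\le1$. By \eqref{words} and the Cauchy-Schwarz inequality,
\[
\norm{v^{\beta'}\partial_x^\alpha\partial_v^\beta f}\le2^n\norm{|\xi|^{2|\alpha|}f}^{1/2}\norm{|z|^{2n}f}^{1/2}.
\]
Proposition \ref{prop3} bounds the first factor, and also the second when $\tau_v=\tau_x$. In the remaining case, \eqref{mom} and Proposition \ref{prop4} give
\[
t^{n/s}\norm{|z|^{2n}f}\le\norm{(M+2n+2)^nf}\le C^{n+1}(n!)^{2\tau_v}.\qedhere
\]
\end{proof}

\section{Optimality: reduction to the linearized equation}\label{sec5}

Fix $T$ and $N$. Take $\eps$ so small that, on the complex ball of radius $6\eps$ in $\mathcal X_N$, the solution depends holomorphically on $f_0$ and has norm at most $\min\{\eps_0,1\}$ in $\cE_T$. Write $\Psi(f_0)=f(T)$.

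\begin{proposition}\label{baire}
Let $r>0$. Suppose that, for each $f_0$ in a non-meagre subset of the real ball $\norm{f_0}_{\mathcal X_N}<\eps$, there is $C$ such that $\norm{\partial_x^\alpha\Psi(f_0)}_{L^2(\R^6)}\le C^{|\alpha|+1}(|\alpha|!)^r$ for all $\alpha$. Then
\begin{equation}\label{linx}
\norm{S_\xi(T+1)}\le Ce^{-c|\xi|^{1/r}}\qquad\text{for all }\xi.
\end{equation}
The same hypothesis with $\partial_v$ in place of $\partial_x$ implies
\begin{equation}\label{linv}
\norm{\Pi_yS_\xi(T+1)}\le C\comi\xi e^{-cy^{1/r}}\qquad\text{for all }\xi\text{ and }y>0.
\end{equation}
\end{proposition}

\begin{proof}
Consider the velocity case. The data for which the bounds hold with a given integer $C$ form a closed set. One of these sets contains a ball, with centre $f_*$ and radius $\rho<\eps$. On this ball, $\norm{\Pi_y\Psi}_{L^2(\R^6)}\le Ce^{-cy^{1/r}}$.

Let $g\in\mathcal X_N$ have norm at most $\rho/2$. The function $\Pi_y\Psi(z_1f_*+z_2g)$ is holomorphic and bounded by $1$ for $|z_1|,|z_2|<3$. It is bounded by $Ce^{-cy^{1/r}}$ on $[1-\frac\rho{2\eps},1]\times[0,1]$. Applying the two-constants theorem in each variable, we obtain the same bound, with a smaller $c$, for $z_1=0$ and $|z_2|\le1$. Cauchy's inequality in $z_2$ then gives
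\begin{equation}\label{lin0}
\norm{\Pi_yS(T)g}_{L^2(\R^6)}\le Ce^{-cy^{1/r}}\norm g_{\mathcal X_N},
\end{equation}
and this extends to complex $g$ by linearity.

Let $u\in L^2_v$ with $\norm u=1$, and suppose $d=\norm{\Pi_yS_\xi(T+1)u}>0$. Duhamel's formula and \eqref{linsm} show that
\[
\norm{(S_{\xi'}(T)-S_\xi(T))S_\xi(1)u}\le C_1|\xi'-\xi|,\qquad C_1\ge1.
\]
Fix a nonzero Schwartz function $\chi(x)$ with Fourier support in the unit ball. Take
\[
g=\chi\Big(\frac{d}{2C_1}x\Big)e^{ix\cdot\xi}S_\xi(1)u.
\]
The left side of \eqref{lin0} is at least $cd$, while $\norm g_{\mathcal X_N}\le C\comi\xi^Nd^{-N}$ by \eqref{linsm}. Hence $d^{N+1}\le C\comi\xi^Ne^{-cy^{1/r}}$, which gives \eqref{linv}.

For \eqref{linx}, replace $\Pi_y$ by $\mathbf 1_{\{|D_x|\ge y\}}$, and take $y=|\xi|-1$ and $d=\norm{S_\xi(T+1)u}$.
\end{proof}

We first show that the Kolmogorov index can never be improved.

\begin{proposition}\label{kol}
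Let $T>0$. Then $\norm{\Pi_yS_0(T)}\ge e^{-Cy^{2s}}$ for $y\ge1$. If $\norm{S_\xi(T)}\le Ce^{-c|\xi|^p}$ for all $\xi$, then $p\le2s$.
\end{proposition}

\begin{proof}
Fix $\chi\in\mathcal S$ with $\norm\chi=1$ and Fourier support in the unit ball. Put $\chi_y=e^{-iyv_1}\chi$. By \eqref{coer}, $(L\chi_y,\chi_y)\le C\comi y^{2s}$. Jensen's inequality gives $(S_0(T)\chi_{y+1},\chi_{y+1})\ge e^{-Cy^{2s}}$, which is the first claim.

For large $k$, the function $h(\zeta)=(e^{-(\zeta L+ikv_1)}\chi,\chi_k)$ is holomorphic in $\re\zeta>0$, by Lemma \ref{semi} and Duhamel's formula, and $|h|\le1$. For real $\zeta$ let $u(t)=e^{-t(\zeta L+ikv_1)}\chi$. Then $\frac d{dt}(u,\chi_{kt})=-\zeta(Lu,\chi_{kt})$ and $\zeta\int_0^1(Lu,u)\,dt\le1$. Hence $|h(\zeta)-1|^2\le C\zeta k^{2s}$, and $|h(\zeta_0)|\ge1/2$ at some $\zeta_0\approx k^{-2s}$.

For $\zeta\in[T,2T]$ we have $|h(\zeta)|\le\norm{S_{ke_1/\zeta}(T)}\le Ce^{-ck^p}$. In the slit half-plane, the harmonic measure of this segment at $\zeta_0$ is at least $c\zeta_0$, by Hopf's lemma. The two-constants theorem yields $k^{p-2s}\le C$.
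\end{proof}

The following two results are proved in the next two sections.

\begin{proposition}\label{hard}
Let $\gamma>0$, $s>1/2$ and $T>0$. For all large $k$ and $y$,
\[
\norm{S_{ke_1}(T)}\ge e^{-Ck\log k},\qquad\norm{\Pi_yS_0(T)}\ge e^{-Cy\log y}.
\]
\end{proposition}

\begin{proposition}\label{max}
Let $\gamma=0$, $s>1/2$ and $T>0$. For all large $k$, and $y=k^{2/(1+2s)}$,
\[
\norm{\Pi_{y/2}S_{-ke_1}(T)}\ge e^{-Ck}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Propositions \ref{kol}--\ref{max} at time $T+1$. They show that \eqref{linx} is false for $r<\tau_x$ and that \eqref{linv} is false for $r<\tau_v$. By Proposition \ref{baire} the corresponding sets of data are meagre, and so is their union over rational $r$. Outside this union, $f(T)\in G^{r_1,r_2}$ forces $r_1\ge\tau_x$ and $r_2\ge\tau_v$. The converse is Theorem \ref{thm1}.
\end{proof}

\section{Lower bounds for hard potentials}\label{sec6}

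This section proves Proposition \ref{hard}.

\subsection{The spatial variable}
We locate an eigenvalue by means of Lidskii's theorem, a device used for analytic hypoellipticity in \cite{CHL}. For the Schatten norms $\norm\cdot_p$ see \cite{Simon}.

For a large integer $m$ let $H_m=\{u:(v_2\partial_{v_3}-v_3\partial_{v_2})u=imu\}$ and $t_m=m^{-2s}$. The space $H_m$ reduces $L$ and $v_1$, and we restrict all operators to it. On $H_m$ we have $-\Delta_{\mathbb S^2}\ge m^2$, so \eqref{coer} gives
\[
2(Lu,u)\ge\normm u^2\ge cm^{2s}\norm{\comi v^{\gamma/2}u}^2.
\]
Let $k\in\R$ and $u(t)=S_{ke_1}(t)u_0$, with $u_0\in\mathcal S\cap H_m$ of norm one. Recall that $[L,v_1]:X\to X'$ is bounded. So for large $C_1$ the function $h=\norm{v_1u}^2+C_1\norm u^2$ satisfies
\[
h'\le-c\normm{v_1u}^2\le-cm^{2s}\int|v_1|^{2+\gamma}|u|^2dv\le-cm^{2s}(h-C_1)_+^{1+\gamma/2},
\]
the last step by H\"older's inequality. Since $\gamma>0$, this implies $\norm{v_1S_{ke_1}(t)}\le C$ for $t\ge t_m/2$. By duality the same bound holds for $S_{ke_1}(t)v_1$. Duhamel's formula then shows that $E=S_{ke_1}(t_m)$ and $E_0=S_0(t_m)$ satisfy
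\[
\norm{E-E_0}\le C|k|t_m.
\]

Put $Z_n=\Tr E_0^n$. By \eqref{coer2} and the min-max principle, $Z_1\le Cm^6$. Next let $\varphi$ be the azimuth about $e_1$, and let $\chi\in C_0^\infty$ be axisymmetric and supported away from the axis. Testing \eqref{coer} on $e^{im\varphi}\chi$ gives $\norm{E_0}\ge c_0>0$, so $Z_n\ge c_0^n$. Take $n=[\log m]$. The sequence $Z_n$ is log-convex, and therefore
\[
Z_n/Z_{n-1}\ge(Z_n/Z_1)^{1/(n-1)}\ge c.
\]
Trotter's formula and H\"older's inequality give $\norm E_p\le\norm{E_0}_p$ for $p\ge1$. Consequently
\[
|\Tr E^n-Z_n|\le n\norm{E-E_0}Z_{n-1}\le Cn|k|t_mZ_n\le Z_n/2,
\]
provided $|k|\le c_1m^{2s}/\log m$ with $c_1$ small. Let $r(E)$ be the spectral radius. By the theorems of Lidskii and Weyl,
\[
c_0^n/2\le|\Tr E^n|\le r(E)^{n-1}\norm E_1\le Cm^6r(E)^{n-1}.
\]
Hence $r(E)\ge c$, and $\norm{S_{ke_1}(T)}\ge r(E)^{\lceil T/t_m\rceil}\ge e^{-Cm^{2s}}$. For large $k$ we can choose an admissible $m$ with $m^{2s}\le Ck\log k$. This proves the first bound.

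\subsection{The velocity variable}
We show that the matrix of $L$ in the Sonine basis has negative off-diagonal entries. It is computed by the classical method of generating functions \cite{CC}. For small real $z$ let
\[
\Phi_z=\sqrt\mu\,h_z=\sum_{n\ge0}z^n\varphi_n,\qquad h_z(v)=(1-z)^{-3/2}e^{-\tilde z|v|^2/2},\qquad\tilde z=\frac z{1-z}.
\]
For real $\eta$ we have $\psi_{\Phi_z}(\eta)=e^{z|\eta|^2/2}$. So $\psi_{\varphi_n}(\eta)=(|\eta|^2/2)^n/n!$, and the $\varphi_n$ form an orthogonal basis of the radial functions. Also
\[
(L\Phi_z,\Phi_w)=\int B\mu(v)\mu(v_*)h_w(v)\big[h_z(v)+h_z(v_*)-h_z(v')-h_z(v_*')\big]\,d\sigma\,dv_*\,dv.
\]
Put $v,v_*=(P\pm p)/\sqrt2$. The four arguments of $h_z$ have the form $(P+p')/\sqrt2$, with $|p'|=|p|$ and $p\cdot p'=(2\omega-1)|p|^2$, where $\omega=1,\,0,\,1-a,\,a$ respectively. Let $D=1+(\tilde z+\tilde w)/2$. For each term, integration in $P$ leaves a constant multiple of
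\[
\big[(1-z)(1-w)D\big]^{-3/2}\int|p|^\gamma\exp\Big(-\frac{1+\tilde z+\tilde w+(1-\omega)\tilde z\tilde w}{2D}|p|^2\Big)dp,
\]
which equals $c(1-\frac{z+w}2)^{\gamma/2}(1-\omega zw)^{-(3+\gamma)/2}$. Therefore
\begin{equation}\label{gen}
(L\Phi_z,\Phi_w)=\Big(1-\frac{z+w}2\Big)^{\gamma/2}\sum_{j\ge2}\ell_j(zw)^j,
\end{equation}
where
\[
0<\ell_j=c\binom{j+\frac{1+\gamma}2}{j}\int\big(1-(1-a)^j-a^j\big)d\nu\le Cj^2.
\]
Since $0<\gamma\le1$, we have $(1-x)^{\gamma/2}=1-\sum_{i\ge1}d_ix^i$ with $d_i\ge ci^{-3/2}$. Thus $L_{mn}=(L\varphi_n,\varphi_m)$ satisfies $L_{mm}\le Cm^2$, and $L_{mn}\le0$ for $m\ne n$. Keeping only $j=2$ in \eqref{gen}, we find for $2\le n<m\le n+3\sqrt n$ that
\[
-L_{mn}\ge\ell_2d_{m+n-4}2^{-(m+n-4)}\binom{m+n-4}{m-2}\ge cm^{-2}.
\]

Minimize $(Lu,u)$ over unit vectors in the closed span of $\{\varphi_n\}_{n\ge2}$, a space that reduces $L$. Replacing the coefficients of a finite sum by their moduli does not increase the form. By compactness there is a minimizer $u=\sum_{n\ge2}c_n\varphi_n$ with all $c_n\ge0$, and $Lu=\lambda u$ with $\lambda\ge0$. From $0\le(u,L\varphi_m)=\sum_nL_{mn}c_n$ we get
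\[
c_m\ge cm^{-4}c_n\qquad(2\le n<m\le n+3\sqrt n).
\]
Hence $c_{j^2}\ge e^{-Cj\log j}$ for large $j$. At $\eta=\sqrt2je_1$ it follows that
\[
e^{-|\eta|^2/2}\psi_u(\eta)\ge c_{j^2}\,e^{-j^2}\frac{j^{2j^2}}{(j^2)!}\ge e^{-Cj\log j}.
\]
By \eqref{tail}, $\norm{\Pi_yu}\ge e^{-Cy\log y}$ for large $y$. Since $S_0(T)u=e^{-\lambda T}u$, the proof of Proposition \ref{hard} is complete.\qed

\section{Lower bound for Maxwellian molecules}\label{sec7}

Let $\gamma=0$ and $s>1/2$. To prove Proposition \ref{max} we split $L-ikv_1$ into an operator with a positive semigroup and a bounded remainder. The first has a positive eigenfunction with the required tail. We then show that the remainder changes this tail only by a small relative amount.

\subsection{A positive semigroup}
We use the coherent states $\coh_\eta$ and the averaging operators $\Theta_a$ of Appendix \ref{app}. Let $\delta>0$ be small and $a_0=\delta^2/4$. In this section $c$ and $C$ are independent of $\delta$ and $k$, and $k$ is large depending on $\delta$. By \eqref{LT}, $L-ikv_1=P+\mathcal K$, where
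\begin{gather*}
P=-ikv_1+\int_0^{1/2}(I-\Theta_{1-a})\,d\nu-\int_{a_0}^{1/2}\Theta_a\,d\nu,\\
\mathcal K=\int_0^{a_0}(\Theta_0-\Theta_a)\,d\nu+\nu([a_0,\tfrac12])\,\Theta_0.
\end{gather*}
The kernels $K_a$ in \eqref{kernel} satisfy, for $a\le a_0$,
\[
|K_a(\eta,\zeta)-K_0(\eta,\zeta)|\le C_\delta\,a\,e^{-(1-2\delta)(|\eta|^2+|\zeta|^2)}.
\]
This follows from $0\le I_0(x)-1\le x^2e^x$ and $2|\eta\wedge\zeta|\le|\eta|^2+|\zeta|^2$. Define
\[
\Omega=C_\delta\int e^{-|\eta|^2/(4\delta)}\coh_\eta\,d\eta.
\]
Then $\psi_\Omega(\eta)$ is a multiple of $e^{\delta|\eta|^2}$, and $\hat\Omega(\eta)$ is a multiple of $\exp(-\frac{1-2\delta}{1+2\delta}|\eta|^2)$. If the constant in $\Omega$ is large enough,
\begin{equation}\label{dom}
|\widehat{\mathcal Ku}|\le\hat\Omega\int|\hat u|\,\hat\Omega\,d\eta\qquad\text{for all }u\in L^2_v.
\end{equation}
In particular $\mathcal K$ is bounded, and $U(t)=e^{-tP}$ is well defined.

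From now on $\psi_u$ is regarded as a function on $\R^3$. We have $\psi_{Pu}=-\mathcal G\psi_u$, where
\[
\mathcal G\Phi=-k(\partial_1-\eta_1)\Phi+\int_0^{1/2}(\Theta_{1-a}\Phi-\Phi)\,d\nu+\int_{a_0}^{1/2}\Theta_a\Phi\,d\nu.
\]
Let $\cC$ be the closed convex cone in $L^2_v$ generated by the $\coh_\eta$. If $0\ne u\in\cC$, then $\hat u\ge0$, and $\psi_u$ is positive and log-convex, being a nonzero locally uniform limit of positive sums of exponentials $e^{\zeta\cdot\eta}$.

\begin{lemma}\label{pos}
The semigroup $U(t)$ preserves $\cC$ and the cone $\{\hat u\ge0\}$. There is a semigroup of positive kernels $m_t(\eta,d\zeta)$, supported in $|\zeta|\le|\eta|+kt$, such that $\psi_{U(t)u}=m_t\psi_u$. For $M\ge0$, the functions $\Phi_M=e^{|\eta|^2/2+M\eta_1}$ satisfy
\begin{equation}\label{dav}
m_t\Phi_0\le e^{C_\delta t}\Phi_0,\qquad m_t\Phi_M\le\exp\big(-Mkt+C_{M,\delta}\,t\comi{|\eta|+kt}^2\big)\Phi_M.
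\end{equation}
\end{lemma}

\begin{proof}
The operator $\Theta_a$ preserves both cones and maps $\coh_\eta$ to an average of states $\coh_\zeta$ with $|\zeta|\le|\eta|$. The operator $e^{\pm itkv_1}$ preserves both cones and maps $\coh_\eta$ to a positive multiple of $\coh_{\eta\pm tke_1}$.

If $\nu$ is cut off near $0$, the semigroup of the collision part of $P$ is a series in products of the $\Theta_a$ with positive coefficients. It converges strongly as the cut-off is removed, because all the $\Theta_a$ are diagonal in one basis. Trotter's formula now gives the invariance of the cones. It also gives $U(t)^*\coh_\eta=\int\coh_\zeta\,m_t(\eta,d\zeta)$ with the stated support; the masses stay bounded in the limit since $(\coh_\zeta,\sqrt\mu)=1$.

Every polynomial is of the form $\psi_u$ with $u\in\mathcal S$. Hence $m_t$ is unique, forms a semigroup, and satisfies $\frac d{dt}m_t\Phi=m_t\mathcal G\Phi$ for polynomials $\Phi$. By approximation on balls this identity holds for all $\Phi\in C^2$. Finally, for $0\le a\le1$,
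\[
\frac{\Theta_{1-a}\Phi_M}{\Phi_M}=\avg e^{-|\eta^a|^2/2-M\eta^a_1}\le\min\big\{e^{M^2/2},\,1+C_Ma\comi\eta^2\big\}.
\]
So $\mathcal G\Phi_0\le C_\delta\Phi_0$ and $\mathcal G\Phi_M\le(-Mk+C_{M,\delta}\comi\eta^2)\Phi_M$, which gives \eqref{dav}.
\end{proof}

\subsection{The positive eigenfunction}
\begin{lemma}\label{eig}
There are $u\in\cC$ and $\lambda\in[-C_\delta,Ck]$ such that $Pu=\lambda u$, $\psi_u(0)=1$ and $\norm u\le e^k$, and such that $w=\log\psi_u$ satisfies
\begin{align}
-C|\eta|\le w(\eta)&\le C(\log k+|\eta|^2)&&(\eta\in\R^3),\label{w1}\\
w(\eta)&\ge c|\eta|^2-C\log k&&(|\eta|\le k/5),\label{w2}\\
w(ye_1)&\ge y^2/2-C_\delta\comi y^{1+2s}/k&&(0\le y\le k).\label{w3}
\end{align}
\end{lemma}

\begin{proof}
In Steps 1--4 we consider any $u\in\cC$ with $\norm u=1$ such that
\begin{equation}\label{super}
(P-\lambda)u=\rho\sqrt\mu,\qquad\rho\ge0,\quad-C_\delta\le\lambda\le k^2.
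\end{equation}
Write $\psi=\psi_u=e^w$ and $q=\nabla w$. From \eqref{super}, after dropping positive terms,
\begin{equation}\label{hj}
k(q_1-\eta_1)\ge\lambda+\int_0^{1/2}\Big(\frac{\Theta_{1-a}\psi}\psi-1\Big)d\nu.
\end{equation}
By the convexity of $w$ and \eqref{bessel},
\begin{equation}\label{cvx}
\frac{\Theta_{1-a}\psi}\psi\ge\avg e^{-q\cdot\eta^a}=e^{-aq\cdot\eta}I_0\big(\sqrt{a(1-a)}\,|q\wedge\eta|\big)\ge1-aq\cdot\eta.
\end{equation}
We also use $\int(1-e^{-ax})\,d\nu\le Cx_+^s$.

\step{Step 1 (A rough bound).} Let $\Lambda=\normm u$. Pairing \eqref{super} with $\sqrt\mu$ gives $\rho\le Ck^2$. Pairing it with $u$ gives $\Lambda^2\le\lambda+\rho+C_\delta\le Ck^2$. By \eqref{coer}, half of the $L^2$ mass of $\hat u$ lies in the ball $|\eta|\le C\Lambda^{1/s}$, and $\norm{\hat u}_{L^3}\le C\Lambda$ by Sobolev's inequality. By H\"older's inequality, the integral of $\hat u\ge0$ over this ball is at least $c\Lambda^{-3}$. So \eqref{conv} gives
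\begin{equation}\label{rough}
\psi(0)\ge e^{-k^C},\qquad\max_{|\eta|\le C\Lambda^{1/s}}e^{-|\eta|^2/2}\psi(\eta)\ge k^{-C}.
\end{equation}
Since $w$ is convex and $w\le|\eta|^2/2$, the first bound implies $|q|\le(k\comi\eta)^C$.

\step{Step 2 (The axis).} Let $W(y)=w(ye_1)-y^2/2$ for $|y|\le k$. By \eqref{hj} and \eqref{cvx},
\[
kW'\ge-C_\delta-C(y^2+yW')_+^s.
\]
If $W'\le-\comi y$, this gives $k\le C_\delta\comi y^{2s-1}$, which is impossible for large $k$. Hence $W'\ge-C_\delta\comi y^{2s}/k$. For $0\le y\le k$ we obtain
\begin{equation}\label{axis}
W(-y)-C_\delta\comi y^{1+2s}/k\le W(0)\le W(y)+C_\delta\comi y^{1+2s}/k.
\end{equation}
Because $s<1$, the error terms are at most $\comi y^2/4$ for large $k$.

\step{Step 3 (A Harnack inequality).} Let $\mathcal T=\int_0^{1/2}\Theta_{1-a}\,da$. By \eqref{cvx}, the integrand in \eqref{hj} becomes nonnegative when $aq\cdot\eta$ is added. Since $d\nu\ge c\,da$, Step 1 gives $\mathcal T\psi\le(k\comi\eta)^C\psi$. Iterating, $\mathcal T^3\psi\le(k\comi\eta)^C\psi$.

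The operator $\mathcal T$ averages over the points obtained by turning $\eta$ through an angle $\vartheta\in(0,\pi/4)$, in any direction, and multiplying it by $\cos\vartheta$. Let $e$ be a unit vector at angle $\vartheta_0\le\pi$ from $\eta$. Three turns through $\vartheta_0/4$ towards $e$ produce a point whose component along $e$ is $|\eta|\cos^4(\vartheta_0/4)\ge|\eta|/4$. By continuity and compactness, $(\mathcal T^3e^{\zeta\cdot})(\eta)\ge ce^{|\zeta||\eta|/5}$ for all $\zeta,\eta$. Thus $\mathcal T^3\psi(\eta)\ge c\psi(\eta')$ for $|\eta'|\le|\eta|/5$, first for exponentials and then on all of $\cC$. We conclude that
\[
\psi(\eta')\le(k\comi\eta)^C\psi(\eta)\qquad\text{if }|\eta'|\le|\eta|/5.
\]
Compare $\eta$ with $-5|\eta|e_1$ and with $|\eta|e_1/5$, and use \eqref{axis}. This gives
\begin{equation}\label{two}
c|\eta|^2-C\log k\le w(\eta)-w(0)\le C(\log k+|\eta|^2)\qquad(|\eta|\le k/5).
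\end{equation}

\step{Step 4 (The bound on $\lambda$).} Let $R=k^{1/(2s)}$, which is $o(k)$, and let $|\eta|\le C_1R$ with $C_1\ge1$ fixed. By \eqref{two} and convexity, $|q|\le CR$. Insert \eqref{cvx} into \eqref{hj}. Keep the factor $I_0$ for $R^{-2}/2\le a\le R^{-2}$, an interval of $\nu$-measure $\approx k$, and replace it by $1$ elsewhere. We get
\begin{equation}\label{key}
\lambda+ck\,I_0\Big(\frac{|q\wedge\eta|}{2R}\Big)\le Ck+k(q_1-\eta_1).
\end{equation}
At $\eta=Re_2$ we have $|q\wedge\eta|\ge R|q_1|$. Since $I_0(x)\ge x^2/4$, it follows that $\lambda\le Ck$.

Since $I_0(x)\ge ce^{x/2}$, \eqref{key} also gives $|q\wedge\eta|\le CR\log k$. This bounds the oscillation of $w$ on each sphere of radius at most $C_1R$ about the origin. Comparing $\eta$ with $-|\eta|e_1$ and using \eqref{axis},
\begin{equation}\label{osc}
w(\eta)-|\eta|^2/2\le w(0)+C_\delta R\log k\qquad(|\eta|\le C_1R).
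\end{equation}

\step{Step 5 (Existence).} Let $\lambda_1=\norm{\mathcal K}+1$. The resolvent $(P+\lambda_1)^{-1}$ is compact and preserves $\cC$. Suppose its spectral radius were less than $(k^2+\lambda_1)^{-1}$. Then the Neumann series would give $(P-k^2)^{-1}\sqrt\mu\in\cC$, contradicting Step 4.

The cone $\cC$ is pointed and has dense span. The Krein-Rutman theorem therefore provides an eigenfunction $u\in\cC$ with eigenvalue $\lambda\in[-\lambda_1,k^2]$. Averaging over rotations about $e_1$, we may take $u$ axisymmetric. Steps 1--4 apply with $\rho=0$, so $\lambda\le Ck$ and $\Lambda^{1/s}\le CR$. Then \eqref{rough} and \eqref{osc} give $\psi(0)\ge e^{-k}\norm u$.

Now normalize $\psi(0)=1$. The bounds \eqref{w2} and \eqref{w3} come from \eqref{two} and \eqref{axis}. The upper bound in \eqref{w1} comes from \eqref{two} for $|\eta|\le k/5$, and from $\psi\le e^{|\eta|^2/2}\norm u$ otherwise. At $\eta=0$ the equation reads $kq_1(0)=\lambda+\nu([a_0,\frac12])$, and $q_2(0)=q_3(0)=0$ by symmetry. So $|q(0)|\le C$, and convexity gives the lower bound in \eqref{w1}.
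\end{proof}

\subsection{Control of the remainder}
Let $u$ and $\lambda$ be given by Lemma \ref{eig}, and let $\psi=\psi_u$.

\begin{lemma}\label{small}
For $\delta$ small enough there are $\eps_k\to0$ such that, for all $\eta\in\R^3$,
\[
(u,\Omega)\int_0^Te^{\lambda t}(U(t)\Omega,\coh_\eta)\,dt\le\eps_k\psi(\eta)+e^{-ck^2}e^{|\eta|^2/2}.
\]
\end{lemma}

\begin{proof}
\step{Step 1 (Comparison of $\Omega$ and $u$).} Since $w$ is convex and $w(0)=0$, \eqref{w1} gives $w\le C(|\eta|\sqrt{\log k}+|\eta|^2)$. For small $\delta$ it follows that
\begin{equation}\label{uO}
c_\delta\le(u,\Omega)=C_\delta\int e^{w-|\eta|^2/(4\delta)}d\eta\le C_\delta k^{C\delta}.
\end{equation}
Take the convex combination of the lower bounds \eqref{w1} and \eqref{w2} that gives weight $3\delta/c$ to the second. It yields $w\ge2\delta|\eta|^2-C\delta\log k-C_\delta$ for $|\eta|\le k/5$. For $|\eta|\ge k/5$ we have $\psi_\Omega\le e^{-ck^2}\Phi_0$. Hence, with $\mathbb B=\{|\eta|\le\log k\}$,
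\begin{equation}\label{V}
(u,\Omega)\psi_\Omega\le C_\delta k^{C\delta}\big(\mathbf 1_{\mathbb B}+k^{-1}\big)\psi+e^{-ck^2}\Phi_0.
\end{equation}

\step{Step 2 (The time spent in $\mathbb B$).} The Doob transform
\[
p_t(\eta,d\zeta)=e^{\lambda t}\psi(\eta)^{-1}\psi(\zeta)\,m_t(\eta,d\zeta)
\]
is a Markov transition function. Let $t_1=k^{-3/4}$, $t\le t_1$ and $\eta\in\mathbb B$. On $\mathbb B$ we have $|\log(\psi/\Phi_M)|\le C_M\log^2k$. As $\lambda\le Ck$, \eqref{dav} with $M$ large and fixed gives
\[
p_t(\eta,\mathbb B)\le\min\big\{1,\ \exp(C\log^2k-kt)\big\}.
\]
So $\Sigma(\eta)=\int_0^{t_1}p_t(\eta,\mathbb B)\,dt$ is at most $Ck^{-1}\log^2k$ on $\mathbb B$.

For arbitrary $\eta$ we compare the first two moments of the occupation time of $\mathbb B$, as in Khas'minskii's lemma:
\[
\Sigma(\eta)^2\le2\int_0^{t_1}\!\!\int_{\mathbb B}\Sigma(\zeta)\,p_t(\eta,d\zeta)\,dt\le2\Sigma(\eta)\sup_{\mathbb B}\Sigma.
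\]
Thus $\Sigma\le Ck^{-1}\log^2k$ everywhere. Splitting $[0,T]$ into intervals of length $t_1$, we get
\[
\int_0^Tp_t(\eta,\mathbb B)\,dt\le Ck^{-1/4}\log^2k.
\]
Now apply $e^{\lambda t}m_t$ to \eqref{V}, integrate in $t$, and use \eqref{dav} for the last term. The lemma follows with $\eps_k=C_\delta k^{C\delta-1/4}\log^2k$, which tends to $0$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
Fix $\delta$ as in Lemma \ref{small}. Integrating that lemma against $e^{-|\eta|^2/(4\delta)}$ and using \eqref{uO}, we find for large $k$
\[
\int_0^Te^{\lambda t}(U(t)\Omega,\Omega)\,dt\le\frac12.
\]
Expand $S_{-ke_1}(T)=e^{-T(P+\mathcal K)}$ in its Dyson series in $\mathcal K$, apply it to $u$, and pair with $e^{\lambda T}\coh_\eta$. The term of order zero is $\psi(\eta)$.

The functions $\hat u$ and $\hat\coh_\eta$ are nonnegative, and $U(t)$ preserves this property. So by \eqref{dom} the term of order $n\ge1$ is bounded in modulus by the same term with $\mathcal K$ replaced by $(\cdot,\Omega)\Omega$. This is at most
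\[
(u,\Omega)\Big(\int_0^Te^{\lambda t}(U(t)\Omega,\Omega)\,dt\Big)^{n-1}\int_0^Te^{\lambda t}(U(t)\Omega,\coh_\eta)\,dt.
\]
Summing over $n$ and using Lemma \ref{small},
\[
\big|e^{\lambda T}(S_{-ke_1}(T)u,\coh_\eta)-\psi(\eta)\big|\le2\eps_k\psi(\eta)+2e^{-ck^2}e^{|\eta|^2/2}.
\]
Take $\eta=ye_1$ with $y=k^{2/(1+2s)}$. By \eqref{w3}, $e^{-y^2/2}\psi(ye_1)\ge e^{-C_\delta k}$. Since $\lambda\le Ck$ and $\norm u\le e^k$,
\[
e^{-y^2/2}\big|(S_{-ke_1}(T)u,\coh_{ye_1})\big|\ge e^{-C_\delta k}\norm u.
\]
As $y^2/k\to\infty$, the proposition follows from \eqref{tail}.
\end{proof}

\appendix
\section{Some facts on the Bargmann transform}\label{app}

\subsection{Definition and moments}
For $u\in L^2_v$ and $z\in\mathbb C^3$ let
\[
\psi_u(z)=e^{z\cdot z/2}\int\sqrt{\mu(v)}\,u(v)e^{-iv\cdot z}dv.
\]
This is a unitary map onto the entire functions in $L^2(\mathbb C^3,\pi^{-3}e^{-|z|^2}dz)$; see \cite{Bar}. It turns $A_l$, $iv_l$ and $\cN$ into $iz_l$, $z_l-\partial_{z_l}$ and $z\cdot\partial_z$. Thus $\ker(\cN-n)$ corresponds to the homogeneous polynomials of degree $n$. Polar coordinates give
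\begin{equation}\label{mom}
\norm{|z|^s\psi_u}\approx\norm{(\cN+1)^{s/2}u},\qquad\norm{|z|^j\psi_u}^2=\big((\cN+3)\cdots(\cN+j+2)u,u\big).
\end{equation}
On $\ker(\cN-n)$, the operators $A_l$ and $A_l^*$ change the degree by one and have norm at most $\sqrt{n+1}$. Writing $v_l$ and $\partial_{v_l}$ in terms of them, we get
\begin{equation}\label{words}
\norm{v^{\beta'}\partial_v^\beta u}\le2^j\norm{|z|^j\psi_u},\qquad j=|\beta|+|\beta'|.
\end{equation}

For $\eta\in\R^3$ we have $\psi_u(\eta)=(u,\coh_\eta)$, where $\coh_\eta=e^{|\eta|^2/2}e^{iv\cdot\eta}\sqrt\mu$. These coherent states have dense span, and $\psi_{\coh_\zeta}(\eta)=e^{\zeta\cdot\eta}$. In terms of the unitary Fourier transform $\hat u$ in $v$,
\begin{equation}\label{conv}
e^{-|\eta|^2/2}\psi_u(\eta)=(2/\pi)^{3/4}\int e^{-|\eta-\zeta|^2}\hat u(\zeta)\,d\zeta.
\end{equation}
In particular, for $y>0$,
\begin{equation}\label{tail}
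e^{-y^2/2}|\psi_u(ye_1)|\le\norm{\Pi_{y/2}u}+Ce^{-y^2/5}\norm u.
\end{equation}

\subsection{Maxwellian molecules}
For $0\le a\le1$ and a unit vector $\omega\perp\eta$ put $\eta^a=a\eta+\sqrt{a(1-a)}\,|\eta|\,\omega$, and let $\avg$ denote the mean over $\omega$. Then $|\eta^a|^2=a|\eta|^2$, and $\eta-\eta^a$ has the same distribution as $\eta^{1-a}$. With the modified Bessel function $I_0$,
\begin{equation}\label{bessel}
\avg e^{\zeta\cdot\eta^a}=e^{a\zeta\cdot\eta}I_0\big(\sqrt{a(1-a)}\,|\zeta\wedge\eta|\big).
\end{equation}
For $\gamma=0$, Bobylev's formula \cite{Bob,ADVW} reads
\begin{equation}\label{bob}
\psi_{\Gamma(g,h)}(\eta)=\int_0^{1/2}\avg\big[\psi_g(\eta^a)\psi_h(\eta-\eta^a)-\psi_g(0)\psi_h(\eta)\big]\,d\nu.
\end{equation}
Let $\Theta_a\Phi(\eta)=\avg\Phi(\eta^a)$, and define $\Theta_a$ on $L^2_v$ by $\psi_{\Theta_au}=\Theta_a\psi_u$. If $H$ is a homogeneous harmonic polynomial of degree $l$, then $\Theta_a$ multiplies $|\eta|^{2n}H(\eta)$ by $a^{n+l/2}P_l(\sqrt a)$, where $P_l$ is the Legendre polynomial. So the $\Theta_a$ are self-adjoint contractions, diagonal in one orthogonal basis, and $\Theta_a\coh_\eta=\avg\coh_{\eta^a}$. By \eqref{bob},
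\begin{equation}\label{LT}
L=\int_0^{1/2}(I+\Theta_0-\Theta_{1-a}-\Theta_a)\,d\nu.
\end{equation}
For $a<1$ and $\varrho=a/(1-a)$, the operator $\hat u\mapsto\widehat{\Theta_au}$ has the positive kernel
\begin{equation}\label{kernel}
K_a(\eta,\zeta)=\Big(\frac{2(1+\varrho)}\pi\Big)^{3/2}e^{-|\eta|^2-|\zeta|^2-2\varrho|\eta-\zeta|^2}I_0\big(4\sqrt\varrho\,|\eta\wedge\zeta|\big).
\end{equation}
To check this, write the last factor as $\avg e^{4\sqrt\varrho|\eta|\omega\cdot\zeta}$ and apply the kernel to $\hat\coh_p(\zeta)=(2/\pi)^{3/4}e^{-|\zeta|^2+2p\cdot\zeta-|p|^2/2}$. The Gaussian integral in $\zeta$ gives
\[
(2/\pi)^{3/4}e^{-|\eta|^2-a|p|^2/2}\avg e^{2p\cdot\eta^a},
\]
which equals $\avg\hat\coh_{p^a}(\eta)$ by the symmetry of \eqref{bessel}. The case $p=0$ and Schur's test show that the kernel defines a bounded operator, so \eqref{kernel} follows by density.

\end{document}
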